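\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ls}{\Lambda_{\mathrm{s},l}}
\newcommand{\Lc}{\Lambda_{\mathrm{c},l}}
\newcommand{\rv}{r_{\mathrm{v},k}}
\newcommand{\Rcpr}{\mathcal{R}_{\mathrm{cpr}}}
\newcommand{\Rsw}{\mathcal{R}_{\mathrm{SW}}}

\begin{document}
\title{A Short Proof of the Rate Region of\\ Generalized Compute-Compress-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In generalized compute-compress-and-forward (GCCF), each relay compresses an
integer combination of nested lattice codewords by several
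quantization-and-modulo operations. Cheng, Yuan, and Tan described the resulting
rate region by ranks of submatrices of the coefficient matrix. We give a short,
self-contained proof of their theorem, for the original compression functions and
arbitrary dithers. The idea is to compare two codeword tuples at the finest
layer where they differ. There the dither terms and quantization carries
disappear, so the compression is injective. Counting then gives the entropies of
the compressed codewords and the optimality of their total rate. As
consequences, GCCF attains the Slepian--Wolf region for two users and for a
common shaping lattice. An example shows that removing the dithers is not
enough to attain it.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ompute-and-forward} (CF) \cite{NG} lets a relay decode an
integer combination of the transmitted codewords. It rests on nested lattice
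codes \cite{EZ}, for which such a combination is again a lattice point.
Asymmetric versions of CF \cite{ZG,NCNC} give each transmitter its own coding
and shaping lattices from a common chain. The combinations decoded at the
relays can then have a larger total rate than the sources.

To reduce this excess, Tan and Yuan \cite{TY} introduced
compute-compress-and-forward (CCF), in which a relay applies one quantization
and one modulo operation before forwarding. Nazer \emph{et al.}
\cite[Sec.~I-A]{NCNC} noted that a relay can instead forward some of the
finite-field symbols of its combination. Cheng, Yuan, and Tan \cite{CYT} allowed
several quantization-and-modulo pairs per relay and called the scheme
generalized CCF (GCCF). Their main result \cite[Theorem~4]{CYT} gives its
compression rate region.\footnote{All theorem numbers and comments on
\cite{CYT} refer to the preprint of March 2017. To our recollection, the journal
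version \cite{CYTj} compresses by selecting finite-field message segments. We
have not had access to its text. Section~\ref{sec:variants} shows that our proof
also covers compression of that kind.}

The proof in \cite{CYT} splits the source codewords into components and derives
a linear relation between source and relay components (Appendix~A there). It
then maps the components to a finite field and decodes them while cancelling
residual dithers (Appendix~B), and obtains the rates from an independence
argument based on the crypto lemma (Appendix~C). A theorem on submodular
optimization completes the proof. The linear relation treats nearest-point
quantization as additive, which it need not be; see Section~\ref{sec:example}.

In this paper, we prove the same theorem without any of these steps. We show
that two different codeword tuples cannot have the same compressed codewords,
using only the fact that a quantizer commutes with translations by its own
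lattice. The input and output alphabets have equal size, so the compression is a
bijection, and this settles all the entropy statements at once. The whole proof
consists of Lemma~\ref{lem:diff} and Theorems~\ref{thm:lossless}--\ref{thm:region}.
Beyond linear algebra and the definition of entropy, it uses only the
separation of a point from a closed convex set by a hyperplane.

The scheme and the rate region are due to \cite{CYT}. Working from the finest
lattice to the coarsest goes back to the successive recovery of \cite{TY} and is
also used in \cite{CYT}. The passage from corner points to the full region is
Edmonds' greedy argument \cite{Edmonds}, which we write out. Our contribution
is to replace the decoding and independence analyses by a comparison of two
inputs and a count.

Section~II fixes the model. Section~III proves that GCCF is lossless and finds
its rates. Section~IV derives the rate region and compares it with the
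Slepian--Wolf region. Section~V concludes.

\section{Preliminaries}

\subsection{Nested Lattice Codes}

Write $\cI_j=\{1,\dots,j\}$, and take logarithms to base $2$. For a lattice
$\Lambda\subset\mathbb{R}^n$, let $Q_\Lambda$ be the nearest-point quantizer. As
usual, ties are broken in a translation-invariant way, so that
\begin{equation}\label{eq:shift}
Q_\Lambda(\bm x+\bm\lambda)=Q_\Lambda(\bm x)+\bm\lambda
\quad\text{for }\bm\lambda\in\Lambda .
\end{equation}
Then $\bm x\bmod\Lambda=\bm x-Q_\Lambda(\bm x)$ lies in the coset
$\bm x+\Lambda$ and depends only on that coset. We write
$\bm x\equiv\bm y\pmod\Lambda$ for $\bm x-\bm y\in\Lambda$.

Fix a prime $\gamma$ and a chain of lattices with
\begin{equation}\label{eq:chain}
\gamma\Lambda_{2L}\subseteq\Lambda_1\subseteq\Lambda_2\subseteq\cdots
\subseteq\Lambda_{2L}.
\end{equation}
The Construction~A chains of \cite{CYT} satisfy \eqref{eq:chain}, since all
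their members lie between $\bm B\mathbb{Z}^n$ and $\gamma^{-1}\bm B\mathbb{Z}^n$
for one matrix $\bm B$. For $k\in\cI_{2L-1}$, we call $\Lambda_{k+1}/\Lambda_k$
the $k$-th \emph{layer}. By \eqref{eq:chain}, it is a vector space over
$\mathbb{F}_\gamma$. Its rate is $\rv=\frac1n\log|\Lambda_{k+1}/\Lambda_k|$.

\subsection{Encoding and Computation}

There are $L$ transmitters and $L$ receivers. Transmitter $l$ has shaping
lattice $\Ls=\Lambda_{\pi(2l-1)}$ and coding lattice $\Lc=\Lambda_{\pi(2l)}$,
where $\pi$ is a permutation of $\cI_{2L}$ with $\pi(2l-1)<\pi(2l)$. Its
codeword $\bm t_l$ is uniform on the codebook $\Lc\bmod\Ls$, independently of
the other codewords. The transmitters that occupy layer $k$ form the set
\[
\cL_k=\{l:\ \Ls\subseteq\Lambda_k,\ \Lambda_{k+1}\subseteq\Lc\}.
\]
Lattice indices multiply along a chain, so the rate of transmitter $l$ is
\begin{equation}\label{eq:rl}
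r_l=\frac1n\log|\Lc/\Ls|=\sum_{k:\,l\in\cL_k}\rv .
\end{equation}

With scaling factors $\beta_l$, dithers $\bm d_l$, and an integer matrix
$\bm A=[a_{ml}]$, receiver $m$ computes
\begin{equation}\label{eq:v}
\bm v_m=\Bigl(\sum_{l=1}^L a_{ml}\tilde{\bm t}_l\Bigr)\bmod\Lambda_1,
\qquad
\tilde{\bm t}_l=\bm t_l-Q_{\Ls}(\bm t_l-\beta_l\bm d_l).
\end{equation}
As in \cite{CYT}, this computation is assumed error-free, $\bm A$ is invertible
over $\mathbb{F}_\gamma$, and the destination knows the dithers. We fix the
dithers at arbitrary values, so entropies are conditional on them. The main
proof uses only that $\tilde{\bm t}_l$ is a function of $\bm t_l$ with
$\tilde{\bm t}_l\equiv\bm t_l\pmod{\Ls}$.

The submatrix of $\bm A$ with rows $\cS$ and columns $\cS'$ is
$\bm A(\cS,\cS')$. Ranks are taken over $\mathbb{F}_\gamma$, and
$\overline{\cS}=\cI_L\setminus\cS$.

\subsection{Compression at Receivers}

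Receiver $m$ forwards a function $\bm\delta_m$ of $\bm v_m$. It can do so at
rate $R_m$ if this function takes at most $2^{nR_m}$ values. The compression is
\emph{lossless} if $(\bm\delta_m)_m$ determines $(\bm v_m)_m$. Time sharing is
allowed, so the rate region of a family of lossless schemes is the convex hull
of the rate tuples at which they can operate.

\section{The Compression Scheme}

We first isolate one property of the compression function. We then apply it to
the layers that GCCF selects.

\subsection{Differences of Compressed Codewords}

The $k$-th component of a vector $\bm v$ is
$\rho_k(\bm v)=Q_{\Lambda_{k+1}}(\bm v)\bmod\Lambda_k$. It lies in
$\Lambda_{k+1}$ and takes $2^{n\rv}$ possible values. A receiver that keeps the
layers in $\cJ\subseteq\cI_{2L-1}$ applies the function
\begin{equation}\label{eq:psi}
\psi_{\cJ}(\bm v)=\Bigl(\sum_{j\in\cJ}\rho_j(\bm v)\Bigr)\bmod\Lambda_{\min\cJ},
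\end{equation}
with $\psi_\emptyset=\bm 0$. This is the compression function of
\cite[Theorem~1]{CYT}.

\begin{lem}\label{lem:diff}
If $k\in\cJ$ and $\bm v-\bm v'\in\Lambda_{k+1}$, then
\[
\psi_{\cJ}(\bm v)-\psi_{\cJ}(\bm v')\equiv\bm v-\bm v'\pmod{\Lambda_k}.
\]
\end{lem}
\begin{IEEEproof}
The final reduction in \eqref{eq:psi} and the terms with $j<k$ contribute only
points of $\Lambda_k$. For $j\ge k$, \eqref{eq:shift} gives
$Q_{\Lambda_{j+1}}(\bm v)-Q_{\Lambda_{j+1}}(\bm v')=\bm v-\bm v'$. If $j>k$,
this difference lies in $\Lambda_j$, so $\rho_j(\bm v)=\rho_j(\bm v')$. If
$j=k$, it gives $\rho_k(\bm v)-\rho_k(\bm v')\equiv\bm v-\bm v'\pmod{\Lambda_k}$.
\end{IEEEproof}

\subsection{Lossless Compression and Its Rates}

A GCCF scheme is specified by a permutation $\sigma$ of $\cI_L$ (called
$\pi_\alpha$ in \cite{CYT}). For each $k$, scan the rows of $\bm A(\cI_L,\cL_k)$
in the order $\sigma(L),\dots,\sigma(1)$, and select each row that is not in the
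span of those scanned before it. Let $\cM_k$ be the set of selected indices.
Receiver $m$ forwards
\[
\bm\delta_m=\psi_{\cJ_m}(\bm v_m),\qquad \cJ_m=\{k:\ m\in\cM_k\}.
\]
Put $\cT_j=\{\sigma(j+1),\dots,\sigma(L)\}$ for $0\le j\le L$. By construction,
the selected rows are linearly independent and
\begin{equation}\label{eq:greedy}
|\cM_k\cap\cT_j|=\rank\bm A(\cT_j,\cL_k).
\end{equation}
The columns of $\bm A$ are independent, so the case $j=0$ shows that
$\bm A(\cM_k,\cL_k)$ is square and invertible over $\mathbb{F}_\gamma$.

\begin{thm}[{\cite[Theorem~1]{CYT}}]\label{thm:lossless}
The map $(\bm t_l)_l\mapsto(\bm\delta_m)_m$ is injective. In particular, GCCF is
lossless.
\end{thm}
\begin{IEEEproof}
Let $(\bm t_l)_l$ and $(\bm t'_l)_l$ have the same image, and put
$\bm e_l=\tilde{\bm t}_l-\tilde{\bm t}'_l\in\Lc$. A codebook has one point in
each coset of its shaping lattice, so
\begin{equation}\label{eq:zero}
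\bm e_l\in\Ls\quad\Longrightarrow\quad\bm t_l=\bm t'_l
\quad\Longrightarrow\quad\bm e_l=\bm 0 .
\end{equation}
All $\bm e_l$ lie in $\Lambda_{2L}$. We claim that if they all lie in
$\Lambda_{k+1}$, then they all lie in $\Lambda_k$.

If $l\notin\cL_k$, then $\Lc\subseteq\Lambda_k$ or $\Lambda_{k+1}\subseteq\Ls$.
In the first case $\bm e_l\in\Lambda_k$, and in the second $\bm e_l=\bm 0$ by
\eqref{eq:zero}. Next, \eqref{eq:v} gives
$\bm v_m-\bm v'_m\equiv\sum_l a_{ml}\bm e_l\pmod{\Lambda_1}$, so
$\bm v_m-\bm v'_m\in\Lambda_{k+1}$. Lemma~\ref{lem:diff} therefore yields
\begin{equation}\label{eq:key}
\bm\delta_m-\bm\delta'_m\equiv\sum_{l\in\cL_k}a_{ml}\bm e_l\pmod{\Lambda_k}
\qquad\text{for }m\in\cM_k .
\end{equation}
The left side is zero. This is a linear system in the $\mathbb{F}_\gamma$-vector
space $\Lambda_{k+1}/\Lambda_k$ with invertible matrix $\bm A(\cM_k,\cL_k)$.
Hence $\bm e_l\in\Lambda_k$ for $l\in\cL_k$ as well, which proves the claim.

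It follows that $\bm e_l\in\Lambda_1\subseteq\Ls$ for all $l$, and
\eqref{eq:zero} gives $\bm t_l=\bm t'_l$.
\end{IEEEproof}

\begin{rem}
The proof contains a decoder, because \eqref{eq:key} holds for any two tuples
with all $\bm e_l\in\Lambda_{k+1}$. Start from any guess $(\bm t'_l)_l$. For
$k=2L-1,\dots,1$, compress the guess and solve \eqref{eq:key} for vectors
$\hat{\bm e}_l\equiv\bm e_l\pmod{\Lambda_k}$, $l\in\cL_k$. For these $l$, replace
$\bm t'_l$ by $(\bm t'_l+\hat{\bm e}_l)\bmod\Ls$. As $\Ls\subseteq\Lambda_k$, all
the new differences lie in $\Lambda_k$. The final guess is therefore correct.
\end{rem}

\begin{thm}[{\cite[Theorems~2 and~5]{CYT}}]\label{thm:rates}
Let $R^\sigma_m=\sum_{k\in\cJ_m}\rv$. The vectors $\bm\delta_1,\dots,\bm\delta_L$
are independent, and $\bm\delta_m$ is uniform on exactly $2^{nR^\sigma_m}$
values. Moreover,
\[
\sum_{m=1}^L R^\sigma_m=\sum_{l=1}^L r_l=\frac1nH(\bm v_1,\dots,\bm v_L),
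\]
so no lossless compression has a smaller total rate.
\end{thm}
\begin{IEEEproof}
By \eqref{eq:psi}, the range $\mathcal D_m$ of $\psi_{\cJ_m}$ has at most
$2^{nR^\sigma_m}$ points. By \eqref{eq:rl},
\[
\sum_m R^\sigma_m=\sum_k|\cM_k|\,\rv=\sum_k|\cL_k|\,\rv=\sum_l r_l .
\]
Thus $\mathcal D_1\times\cdots\times\mathcal D_L$ has no more elements than there
are codeword tuples, and the injection of Theorem~\ref{thm:lossless} is a
bijection onto it. Hence $|\mathcal D_m|=2^{nR^\sigma_m}$, and $(\bm\delta_m)_m$
is uniform on this product. Finally, the injection factors through
$(\bm v_m)_m$, which therefore has the same entropy as $(\bm t_l)_l$.
\end{IEEEproof}

\subsection{Relation to Other Compression Functions}\label{sec:variants}

We use $\psi_{\cJ}$ only through Lemma~\ref{lem:diff} and the bound on the size
of its range. Two other functions have both properties, so all our theorems hold
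for them too.

The first is the CCF function $Q_{\Lambda_{b+1}}(\bm v)\bmod\Lambda_a$, for an
interval $\cJ=\{a,\dots,b\}$. For it, the lemma is immediate from
\eqref{eq:shift}.

The second selects finite-field segments. Choose subspaces $W_k$ of
$\Lambda_{2L}/\Lambda_1$ with
\begin{equation}\label{eq:W}
\Lambda_{k+1}/\Lambda_1=(\Lambda_k/\Lambda_1)\oplus W_k,
\end{equation}
and project the class of $\bm v$ onto $\bigoplus_{j\in\cJ}W_j$. The lemma holds
because the projection is linear, preserves $\Lambda_k/\Lambda_1$, and fixes
$W_k$ pointwise for $k\in\cJ$.

\section{Compression Rate Region}

\subsection{Rate Region of GCCF}

For a rate tuple $\bm R$, write $R(\cS)=\sum_{m\in\cS}R_m$. Define
\[
g(\cS)=\sum_{k=1}^{2L-1}\rank\bm A(\cS,\cL_k)\,\rv,
\qquad f(\cS)=g(\cI_L)-g(\overline{\cS}).
\]
We can now prove the main theorem.

\begin{thm}[{\cite[Theorem~4]{CYT}}]\label{thm:region}
The compression rate region of GCCF is
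\[
\Rcpr=\{\bm R:\ R(\cS)\ge f(\cS)\text{ for all }\cS\subseteq\cI_L\}.
\]
\end{thm}
\begin{IEEEproof}
By Theorems~\ref{thm:lossless} and~\ref{thm:rates}, the region of GCCF is the
closed convex set
$\mathcal P=\operatorname{conv}\{\bm R^\sigma\}_\sigma+\mathbb{R}_+^L$. The rows
indexed by $\cM_k$ are independent, so
$|\cM_k\cap\overline{\cS}|\le\rank\bm A(\overline{\cS},\cL_k)$. Therefore
\begin{equation}\label{eq:tight}
R^\sigma(\cS)=\sum_k\bigl(|\cM_k|-|\cM_k\cap\overline{\cS}|\bigr)\rv\ \ge\ f(\cS),
\end{equation}
with equality for $\cS=\overline{\cT_j}$ by \eqref{eq:greedy}. In particular,
$\mathcal P\subseteq\Rcpr$.

Suppose that $\bm R\in\Rcpr\setminus\mathcal P$. Then some vector $\bm\alpha$
satisfies $\bm\alpha\cdot\bm R<\bm\alpha\cdot\bm R'$ for all
$\bm R'\in\mathcal P$. Its entries are nonnegative, since any coordinate of
$\bm R'$ may be increased without bound. Choose $\sigma$ with
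$\alpha_{\sigma(1)}\ge\cdots\ge\alpha_{\sigma(L)}$, and set
$\alpha_{\sigma(L+1)}=0$. Summation by parts and the equality case of
\eqref{eq:tight} give
\[
\bm\alpha\cdot(\bm R-\bm R^\sigma)
=\sum_{j=1}^L\bigl(\alpha_{\sigma(j)}-\alpha_{\sigma(j+1)}\bigr)
\bigl(R(\overline{\cT_j})-f(\overline{\cT_j})\bigr)\ge0,
\]
a contradiction.
\end{IEEEproof}

This completes the proof of the main theorem. The rest of the section concerns
its comparison with distributed source coding.

\subsection{Distributed Source Coding}

Let $h(\cS)=\frac1nH(\bm v_m:m\in\cS)$. The Slepian--Wolf region
\cite{SW,Cover} of the computed codewords is
\[
\Rsw=\{\bm R:\ R(\cS)\ge h(\cI_L)-h(\overline{\cS})
\text{ for all }\cS\subseteq\cI_L\}.
\]
Theorem~\ref{thm:rates} gives $h(\cI_L)=g(\cI_L)$. It also gives
\begin{equation}\label{eq:hg}
h(\cS)\ge g(\cS)\qquad\text{for all }\cS\subseteq\cI_L .
\end{equation}
Indeed, choose $\sigma$ so that $\cS=\cT_j$ for some $j$. Then
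$(\bm\delta_m)_{m\in\cS}$ is a function of $(\bm v_m)_{m\in\cS}$, and its entropy
is $nR^\sigma(\cS)=ng(\cS)$ by \eqref{eq:greedy}. Thus $\Rcpr\subseteq\Rsw$, and
the regions coincide whenever $h\le g$.

\begin{thm}[{\cite[Theorems~6 and~8]{CYT}}]\label{thm:sw}
If $L=2$, or if all the shaping lattices are equal, then $\Rcpr=\Rsw$.
\end{thm}

Both cases follow by counting the values of $(\bm v_m)_{m\in\cS}$; see the
Appendix.

\subsection{Example}\label{sec:example}

Take $n=2$, $\gamma=5$, $L=3$, and zero dithers. Let
$\Gamma=\{(x,y)\in\mathbb{Z}^2:\ y\equiv2x \pmod 5\}$, and consider the
Construction~A chain
\[
\Lambda_1=5\mathbb{Z}^2,\qquad\Lambda_2=\Lambda_3=\Lambda_4=\Gamma,\qquad
\Lambda_5=\Lambda_6=\mathbb{Z}^2 .
\]
Transmitter $3$ uses the pair $(5\mathbb{Z}^2,\Gamma)$, and transmitters $1$ and
$2$ use $(\Gamma,\mathbb{Z}^2)$. The lattice $\Gamma$ has index $5$ and minimum
distance $\sqrt5>2$, so $\bm t_1$ and $\bm t_2$ are uniform on
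$\{(0,0),(\pm1,0),(0,\pm1)\}$. Let $\bm A$ have rows $(1,1,0)$, $(0,1,0)$, and
$(0,0,1)$. Then $\bm v_1=\bm t_1+\bm t_2$.

First, components are not additive. For $\bm t_1=\bm t_2=(1,0)$ we have
$\rho_1(\bm t_1)=\rho_1(\bm t_2)=\bm 0$, whereas $\rho_1(\bm v_1)=(2,-1)$. So
the linear relation of \cite[Appendix~A]{CYT} can fail.
Theorems~\ref{thm:lossless}--\ref{thm:region} show that the scheme and its rate
region are nevertheless correct.

Second, zero dithers do not force $\Rcpr=\Rsw$. Only layers $1$ and $4$ have
positive rate, with $\cL_1=\{3\}$ and $\cL_4=\{1,2\}$. Hence
$g(\{1\})=\frac12\log5$. On the other hand, $\bm v_1$ equals $\bm 0$ with
probability $1/5$ and takes each other value with probability at most $2/25$, so
$h(\{1\})>\frac12\log5$. The Slepian--Wolf corner point
\[
\bm R=\tfrac1n\bigl(H(\bm v_1),\,H(\bm v_2\mid\bm v_1),\,
H(\bm v_3\mid\bm v_1,\bm v_2)\bigr)
\]
then has $R_2+R_3=h(\cI_3)-h(\{1\})<f(\{2,3\})$, and lies outside $\Rcpr$. Thus
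the zero-dither criterion of \cite[Theorem~7]{CYT} does not hold for all
Construction~A chains. The main theorem does not depend on that criterion.

\section{Conclusion}

We proved the rate region of GCCF from one congruence for differences of
compressed codewords, a count, and a separating hyperplane. The proof holds in
every dimension and for every value of the dithers, and it supplies an explicit
decoder. It would be of interest to determine the gap $h-g$ in \eqref{eq:hg} for
high-dimensional lattices that are good for shaping, since this gap measures how
far GCCF is from the Slepian--Wolf region.

\appendix[Proof of Theorem~\ref{thm:sw}]

It suffices to show $h(\cS)\le g(\cS)$ for all $\cS$. Let
$\cK_l=\{k:\ l\in\cL_k\}$, which is an interval of integers.

Suppose that $L=2$. Only $\cS=\{m\}$ needs attention. Let $\mathcal U$ be the set
of $l$ for which $\gamma$ does not divide $a_{ml}$. Then $g(\{m\})$ is the sum of
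$\rv$ over $k\in\bigcup_{l\in\mathcal U}\cK_l$. By \eqref{eq:chain}, $\bm v_m$
depends only on $(\bm t_l)_{l\in\mathcal U}$, so
$h(\{m\})\le\sum_{l\in\mathcal U}r_l$. By \eqref{eq:rl}, this bound equals
$g(\{m\})$, except possibly when $\mathcal U=\{1,2\}$ and $\cK_1$ meets $\cK_2$.
In that case $\cK_1\cup\cK_2$ is an interval. It contains $1$ and $3$, because
$\pi$ assigns the index $1$ to a shaping lattice and the index $4$ to a coding
lattice. Hence $g(\{m\})=\frac1n\log|\Lambda_4/\Lambda_1|\ge h(\{m\})$.

Now suppose that the shaping lattices are equal, so that they all equal
$\Lambda_1$. With $W_k$ as in \eqref{eq:W}, the class of $\tilde{\bm t}_l$ lies in
$\Lc/\Lambda_1=\bigoplus_{k\in\cK_l}W_k$. The $W_k$-components of
$(\bm v_m)_{m\in\cS}$ therefore lie in the image of $W_k^{|\cL_k|}$ under
$\bm A(\cS,\cL_k)$. This image has $|W_k|^{\rank\bm A(\cS,\cL_k)}$ elements, and
$|W_k|=2^{n\rv}$. So $(\bm v_m)_{m\in\cS}$ takes at most $2^{ng(\cS)}$ values,
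and $h(\cS)\le g(\cS)$. \hfill$\blacksquare$

\begin{thebibliography}{10}

\bibitem{NG}
B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through
structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10,
pp.~6463--6486, 2011.

\bibitem{EZ}
U.~Erez and R.~Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN
channel with lattice encoding and decoding,'' \emph{IEEE Trans. Inf. Theory},
vol.~50, no.~10, pp.~2293--2314, 2004.

\bibitem{ZG}
J.~Zhu and M.~Gastpar, ``Asymmetric compute-and-forward with CSIT,''
arXiv:1401.3189, 2014.

\bibitem{NCNC}
B.~Nazer, V.~Cadambe, V.~Ntranos, and G.~Caire, ``Expanding the
compute-and-forward framework: Unequal powers, signal levels, and multiple linear
combinations,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~9, 2016;
arXiv:1504.01690.

\bibitem{TY}
Y.~Tan and X.~Yuan, ``Compute-compress-and-forward: Exploiting asymmetry of
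wireless relay networks,'' \emph{IEEE Trans. Signal Process.}, vol.~64, no.~2,
2016; arXiv:1503.05637.

\bibitem{CYT}
H.~Cheng, X.~Yuan, and Y.~Tan, ``Generalized compute-compress-and-forward,''
arXiv:1703.06714, Mar. 2017.

\bibitem{CYTj}
H.~Cheng, X.~Yuan, and Y.~Tan, ``Generalized compute-compress-and-forward,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in
\emph{Combinatorial Structures and Their Applications}. New York: Gordon and
Breach, 1970, pp.~69--87.

\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information
sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{Cover}
T.~M. Cover, ``A proof of the data compression theorem of Slepian and Wolf for
ergodic sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~226--228,
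1975.

\end{thebibliography}
\end{document}
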